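\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\borel}{\mathsf{B}}
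\newcommand{\uni}{\mathsf{U}}
\newcommand{\tor}{\mathsf{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tBr}{\widetilde{\mathrm{Br}}}
\newcommand{\bX}{\overline{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lift}[1]{\underline{#1}}
\newcommand{\newword}[1]{\emph{\textbf{#1}}}

\title{Loops in braid varieties and mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

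\begin{document}

\begin{abstract}
Let $\beta$ be a positive braid word in any Lie type. The braid variety $X(\beta)$ has a compactification with one boundary divisor $D_c$ for each letter, and the Langlands dual braid variety $X^\vee(\beta)$ has one coordinate $z_c$ for each letter. We prove a mirror theorem that exchanges them. Suppose that $\sum a_cD_c$ is nef on the Bott--Samelson variety. Then the cohomology of logarithmic forms twisted by this divisor is the weight-graded homology of the space of formal loops in $X^\vee(\beta)$ along which $z_c$ has a pole of order at most $a_c$. As a consequence, over any non-archimedean local field the volume of the region $|z_c|\le q^{a_c}$ is a twisted $\chi_y$-genus. The case $a_c=0$ gives the groups that relate braid varieties to link homology, and the splicing charts of Gorsky, Kim, Scroggin and Simental appear as extremal weight spaces.
\end{abstract}
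\maketitle

\section{Introduction}

In this paper, we compute the homology of spaces of formal loops in braid varieties. The answer is the cohomology of differential forms on the Langlands dual braid varieties.

\subsection{Loops in braid varieties}

Two invariants account for much of the interest in a braid variety. One is its cohomology with the weight filtration, which is related to Khovanov--Rozansky homology \cite{GL,Trinh}. The other is its coordinate ring, a cluster algebra with a basis indexed by tropical points of a dual variety \cite{CGGLSS,FG,GLSB,GHKK}. The splicing maps of \cite{GKSS} were motivated by both. We place the two in a single family of groups, and describe the whole family on each side of the duality.

Let $G$ be a simple, simply connected complex group with Borel subgroup $\borel$, maximal torus $\tor\subseteq\borel$, weight lattice $\Lambda$ and Weyl group $W$. Fix a positive braid word $\beta=\sigma_{i_1}\cdots\sigma_{i_r}$ whose Demazure product is the longest element $w_0$. Put $N=\ell(w_0)$ and $d=r-N$.

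The \newword{brick manifold} $\bX=\bX(\beta)$ of \cite{Escobar} consists of the chains
\[
F^0=\borel,\ F^1,\ \dots,\ F^r=w_0\borel
\]
in $G/\borel$ such that $F^{c-1}$ and $F^c$ are equal or in relative position $s_{i_c}$. It is smooth and projective of dimension $d$. The loci $D_c=\{F^{c-1}=F^c\}$, some of which may be empty, form a normal crossings divisor $D$. Its complement is the braid variety $X(\beta)$.

For $\ba\in\Z^r$ we write $D_\ba=\sum a_cD_c$. Let $c^+$ be the next position after $c$ carrying the same letter. If there is none, set $c^+=r+1$, with $a_{r+1}=0$. We call $\ba$ \newword{dominant} if
\begin{equation}\label{eq:dominant}
m_c(\ba):=a_c+a_{c^+}+\sum_{c<j<c^+}\langle\alpha_{i_j},\alpha_{i_c}^\vee\rangle a_j\ \ge 0\qquad(c=1,\dots,r).
\end{equation}
This says that $D_\ba$ is nef on the Bott--Samelson variety containing $\bX$, see \cite{LT}. Any $\ba$ with $a_1\gg\dots\gg a_r\ge0$ is dominant.

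Now let $G^\vee$ be the Langlands dual group, with the usual braid matrices $B_i(z)$, and put $B_\beta(z)=B_{i_1}(z_1)\cdots B_{i_r}(z_r)$. On an open subset of $\A^r$ there is a unique factorization
\begin{equation}\label{eq:hy}
B_\beta(z)=u(z)\,h(z)\,\dot w_0\,y(z),\qquad u(z),y(z)\in\uni^\vee_-,\quad h(z)\in\tor^\vee .
\end{equation}
The dual braid variety $X^\vee(\beta)$ is cut out of this open set by the equation $y=1$. In simply laced types it is isomorphic to $X(\beta)$.

Let $K=\C((t))$ and $\oo=\C[[t]]$. A weight $\mu\in\Lambda$ is a cocharacter of $\tor^\vee$, and we define the \newword{box}
\begin{equation}\label{eq:box}
\CL_{\ba,\mu}=\left\{z\in X^\vee(\beta)(K)\ \middle|\ z_c\in t^{-a_c}\oo\text{ for all }c,\quad h(z)\in t^\mu\tor^\vee(\oo)\right\}.
\end{equation}
It is empty unless $\mu$ is in the root lattice, which we assume from now on. The boxes with $\ba$ dominant exhaust the loop space of $X^\vee(\beta)$. In general they are infinite dimensional, singular and reducible.

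We define their homology by truncation, as in motivic integration. Let $\CL^+_{\ba,\mu}\subseteq K^r$ be obtained by replacing the equation $y=1$ with the congruence $y\equiv1 \bmod t$. For dominant $\ba$, this only multiplies the box by an infinite dimensional affine space (Proposition \ref{prop:thickening}). For $n\gg0$, the set $\CL^+_{\ba,\mu}$ is the preimage of a locally closed subvariety $\CL^n_{\ba,\mu}$ of $\prod_c t^{-a_c}\oo/t^{n-a_c}\oo$ (Proposition \ref{prop:galleries}). Writing $\hgt(\mu)=\langle\mu,\rho^\vee\rangle$, we set
\[
\HH^k(\CL_{\ba,\mu})=H^{BM}_{2v_n-k}\left(\CL^n_{\ba,\mu}\right)(-v_n),\qquad v_n=rn-N-\sum_c a_c-\hgt(\mu).
\]
This mixed Hodge structure does not depend on $n$. For example, $\CL_{0,0}$ is the arc space of $X^\vee(\beta)$, and $\HH^k(\CL_{0,0})=H^k(X^\vee(\beta))$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every dominant $\ba$ and all $\mu,p,j$, there is an isomorphism
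\begin{equation}\label{eq:main}
\gr^W_{2p}\,\HH^{p+j}\left(\CL_{\ba,\mu}\right)\ \cong\ H^j\left(\bX(\beta),\ \Omega^p(\log D)\otimes\CO(D_\ba)\right)_\mu,
\end{equation}
where the subscript denotes a weight space for $\tor$. The graded pieces of $\HH^*(\CL_{\ba,\mu})$ of odd weight vanish.
\end{theorem}

Each side of \eqref{eq:main} has properties that are hard to see on the other. Let $h^{p,j}$ denote the common dimension.

\begin{corollary}\label{cor:main}
Let $\ba$ be dominant.
\begin{itemize}
\item[(a)] We have $\dim\CL^n_{\ba,\mu}\le v_n$. The number of irreducible components of dimension $v_n$ is $\dim H^0(\bX,\CO(D_\ba))_\mu$.
\item[(b)] We have $h^{p,j}=h^{d-p,j}$, and $h^{p,j}=0$ unless $0\le j\le\min(p,d-p)$. In particular, $\HH^k(\CL_{\ba,\mu})=0$ for $k>d$.
\item[(c)] Suppose that all inequalities \eqref{eq:dominant} are strict. For $m\gg0$ and all $p,\mu$, the group $\HH^p(\CL_{m\ba,\mu})$ is pure of weight $2p$ and is isomorphic to $H^0(\bX,\Omega^p(\log D)(mD_\ba))_\mu$.
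\end{itemize}
\end{corollary}

If all $a_c$ are positive, the spaces in (c) exhaust the algebraic $p$-forms on $X(\beta)$ of weight $\mu$.

\begin{example}
Take $G=\mathrm{SL}_2$, $\beta=\sigma^3$, $\ba=(0,1,0)$ and $\mu=0$. Both braid varieties are given by $f=z_1z_2-1\neq0$ in $\A^2$. The box consists of the pairs $z_1=b_0+b_1t+\cdots$ and $z_2=c_{-1}t^{-1}+c_0+\cdots$ for which $f\in\oo^\times$. Up to an affine space, its truncations are the threefold
\[
\{b_0c_{-1}=0,\quad b_0c_0+b_1c_{-1}\neq1\}\subseteq\A^4 .
\]
It has two components, each isomorphic to $\A^1\times X(\beta)$, which meet in a plane. So $\HH^0,\HH^1,\HH^2$ have dimensions $2,3,2$, and one class in $\HH^1$ comes from the intersection. On the other side $\bX=\PP^1\times\PP^1$, and $D_2$ is the diagonal. The invariant sections of $\Omega^\bullet(\log D)(D_2)$ are spanned by
\[
1,\ f;\qquad \frac{df}{f},\ z_1\,dz_2,\ z_2\,dz_1;\qquad \frac{dz_1\wedge dz_2}{f},\ dz_1\wedge dz_2 .
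\]
\end{example}

\subsection{Integration over local fields}

The variety $X^\vee(\beta)$ is defined over $\Z$ and has the volume form
\[
\varpi=\frac{1}{\rho^\vee(h)}\,\frac{dz_1\wedge\dots\wedge dz_r}{dy},
\]
where $dy$ is a generator of the invariant top forms on $\uni^\vee_-$. The function $\rho^\vee(h)$ makes sense because \eqref{eq:hy} lifts to the simply connected cover of $G^\vee$. In the example above, $\varpi=\pm dz_1\wedge dz_2/f$.

Definition \eqref{eq:box} also applies to a non-archimedean local field $K$ with ring of integers $\oo$, uniformizer $t$ and residue field $\mathbb{F}_q$. We normalize measures by $\vol(\oo)=1$.

\begin{theorem}\label{thm:volume}
For every non-archimedean local field $K$ and every dominant $\ba$,
\[
\int_{\CL_{\ba,\mu}}|\varpi|=\sum_{p=0}^d(-q)^{-p}\,\chi\left(\bX,\Omega^p(\log D)(D_\ba)\right)_\mu .
\]
In particular, the volume of $\{z\in X^\vee(\beta)(K): |z_c|\le q^{a_c}\}$ is given on the whole dominant cone by one polynomial in $\ba$ and $q^{-1}$.
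\end{theorem}

\begin{example}
For $\beta=\sigma^4$, whose link is the trefoil, we have $\bX=(\PP^1)^3$ and $\CO(D_\ba)=\CO(m_1,m_2,m_3)$, where $m_c=a_c+a_{c+1}$. By Riemann--Roch, the volume is
\[
(1-q^{-1})^3(m_1+1)(m_2+1)(m_3+1)+q^{-1}(1-q^{-1})(m_1+m_3+2).
\]
\end{example}

We also obtain a formula of Casselman--Shalika type. Let $\psi$ be a character of $K$ that is trivial on $\oo$ but not on $t^{-1}\oo$, and let $d^\times u$ be the Haar probability measure on $(\oo^\times)^r$.

\begin{corollary}\label{cor:whittaker}
Suppose that all vectors in $\ba+\{0,1\}^r$ are dominant. Then
\[
\int_{X^\vee(\beta)(K)}\left(\int_{(\oo^\times)^r}\psi\Big(\sum_c u_ct^{a_c}z_c\Big)d^\times u\right)|\varpi|
=\sum_{p=0}^d(-q)^{-p}\,\chi\left(\bX,\textstyle\bigwedge^pT_{\bX}\otimes\CO(D_\ba)\right).
\]
\end{corollary}

\subsection{Splicing}

Cut the word after its $r_1$-th letter, so that $\beta=\beta^1\beta^2$. Gorsky, Kim, Scroggin and Simental \cite[Theorem 1.1]{GKSS} cover a braid variety by open sets $\mathcal{U}_{r_1,w}$, $w\in W$, and identify each of them with a product of two braid varieties. These products sit at the vertices of a single weight diagram. Let $L_\lambda$ be the line bundle on $G/\borel$ attached to a dominant weight $\lambda$, let $\pr_c$ send a chain to $F^c$, and let $\lift{v}$ be a reduced braid word for $v\in W$.

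\begin{theorem}\label{thm:splicing}
For regular dominant $\lambda$ and $v\in W$, we have
\begin{multline*}
H^j\left(\bX,\ \Omega^p(\log D)\otimes\pr_{r_1}^*L_\lambda\right)_{-v\lambda}\\
\cong\ \gr^W_{2p}H^{p+j}\left(X^\vee\big(\beta^1\,\lift{v^{-1}w_0}\big)\times X^\vee\big(\lift{v}\,\beta^2\big)\right).
\end{multline*}
The truncations of the corresponding box are isomorphic to this product, after both are multiplied by affine spaces.
\end{theorem}

After a cyclic rotation of the two words, the product is the splicing chart $\mathcal{U}_{r_1,w_0vw_0}$ of $X^\vee(\beta)$.

\begin{remark}
We do not prove that the isomorphisms \eqref{eq:main} are compatible with inclusions of boxes, and we do not describe the product of forms in terms of loops. We also make no claim about the conjecture of \cite{GKSS} that splicing is quasi-cluster; see \cite{Mizuno} for recent progress on it.
\end{remark}

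\subsection{Connections to other work}

For $\ba=0$, Theorem \ref{thm:main} follows from Deligne's Hodge theory and the description of the cohomology of braid varieties by Soergel bimodules \cite{GL,Trinh}. The symmetry in Corollary \ref{cor:main}(b) is then the curious Lefschetz symmetry of \cite{LS,Mellit,GLSB}.

The case $p=j=0$ is a geometric form of Fock--Goncharov duality. It is modeled on Mirkovi\'c--Vilonen cycles \cite{MV}, on their description by galleries \cite{GaussentLittelmann,PRS}, and on the work of Goncharov and Shen \cite{GoncharovShen}, who relate valuations of potentials to top dimensional cycles in affine Grassmannians.

At the level of Euler characteristics, the closest results are the Casselman--Shalika formula \cite{CS} and its Iwahori versions \cite{Reeder,BBL}. Mihalcea and Su \cite{MS} express the latter through motivic Chern classes of Schubert cells twisted by a line bundle, and \cite{MNS} relates such twists to alcove walks. The Euler characteristic version of our intermediate Theorem \ref{thm:galleries} is an identity in the affine Hecke algebra of the same kind.

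Theorem \ref{thm:galleries} itself is the type of statement that the equivalences of \cite{AB,Bezrukavnikov} lead one to expect. We do not use those equivalences. Our only substantial input is the affine braid group action of Bezrukavnikov and Riche \cite{BR}. We borrow the idea of Wakimoto filtrations from \cite{AB}, that of restricting to a slice in the regular locus from \cite{Dodd}, and that of labelled bimodules from \cite{Abe}. The new ingredients are the model of a box by galleries and the identification of its entire weight-graded homology with twisted logarithmic forms.

Brick manifolds are studied as log Calabi--Yau pairs in \cite{BGS}, and superpotentials on braid varieties are discussed in \cite{Casals}. Integration over local fields was applied to mirror symmetry for Higgs bundles in \cite{GWZ}. The formula of \cite{SV} for the motivic integral of a maximally degenerate K3 surface can be read as a compact analogue of Theorem \ref{thm:volume}.

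\subsection{Organization of the paper}

Section \ref{sec:background} collects background material. In Section \ref{sec:boxes} we replace a box by a finite dimensional variety of galleries. In Section \ref{sec:constructible} we compute the cohomology of that variety by a complex of bimodules. In Section \ref{sec:coherent} we show that the same complex computes the cohomology of logarithmic forms. The results stated above are deduced in Section \ref{sec:proofs}.

\subsection{Notations}

The roots of $\borel$ are positive, $\uni$ is its unipotent radical, and $\uni_-$ is the opposite one. We write $\omega_i$ for the fundamental weights, and $\rho,\rho^\vee$ for the half sums of the positive roots and coroots. The group $G^\vee$ is split, adjoint and pinned over $\Z$, and $B_i(z)$ is the image of $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ under the $i$-th root homomorphism. The lift $\dot w$ of $w\in W$ is built from $\dot s_i=B_i(0)$. We order $\Lambda$ by dominance. Cohomology has complex coefficients.

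\section{Background}\label{sec:background}

\subsection{Brick manifolds}

Let $\CB=G/\borel$ and $L_\nu=G\times^{\borel}\C_{-\nu}$. Let $O_i\subseteq\CB\times\CB$ be the variety of pairs that are equal or in position $s_i$, and let $\Delta\subseteq O_i$ be the diagonal. There is a $G$-equivariant isomorphism
\begin{equation}\label{eq:one-letter}
\pr_2^*L_\nu\cong\pr_1^*L_{s_i\nu}\otimes\CO\left(\langle\nu,\alpha_i^\vee\rangle\Delta\right).
\end{equation}
Indeed, the two sides have the same degree on the fibers of $\pr_1$, and they agree on $\Delta$, whose normal bundle is $L_{\alpha_i}$.

The Bott--Samelson variety is $Z(\beta)=\{\borel\}\times_\CB O_{i_1}\times_\CB\dots\times_\CB O_{i_r}$. We denote its boundary divisors by $D_c$ as well. The map $\pr_r$ is $\borel$-equivariant, so
\begin{equation}\label{eq:big-cell}
\pr_r^{-1}(\uni w_0\borel/\borel)\cong\uni\times\bX(\beta),
\end{equation}
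compatibly with the $D_c$.

Given a sequence $\bl=(\lambda_1,\dots,\lambda_r)$ of dominant weights, put $\lambda=\sum_c\lambda_c$ and $L_{\bl}=\bigotimes_c\pr_c^*L_{\lambda_c}$. With $\lambda_0=0$, define
\begin{equation}\label{eq:nu}
\nu_r=\lambda_r,\qquad \nu_{c-1}=\lambda_{c-1}+s_{i_c}\nu_c,\qquad a_c=\langle\nu_c,\alpha_{i_c}^\vee\rangle .
\end{equation}

\begin{lemma}\label{lem:line-bundles}
\begin{itemize}
\item[(a)] The vectors $\ba$ given by \eqref{eq:nu} are exactly the dominant ones. Moreover, $\nu_0=\lambda-\sum_ca_c\alpha_{i_c}$.
\item[(b)] There is a $\tor$-equivariant isomorphism $L_{\bl}\cong\CO(D_\ba)\otimes\C_{-\nu_0}$.
\item[(c)] The line bundle $\Omega^d_{\bX}(\log D)$ is trivial.
\end{itemize}
\end{lemma}
\begin{proof}
By induction, $\nu_c=\sum_{j\ge c}\lambda_j-\sum_{j>c}a_j\alpha_{i_j}$. Pairing with $\alpha_{i_c}^\vee$ and subtracting the same equation for $c^+$ gives $m_c(\ba)=\sum_{c\le j<c^+}\langle\lambda_j,\alpha_{i_c}^\vee\rangle\ge0$. The map $\ba\mapsto(m_c(\ba))$ is unitriangular, so a dominant $\ba$ is recovered from $\lambda_c=m_c(\ba)\omega_{i_c}$. This proves (a).

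For (b), apply \eqref{eq:one-letter} to the letters from right to left.

For (c), the determinant of $T_{Z(\beta)}(-\log D)$ is $\bigotimes_c\pr_c^*L_{\alpha_{i_c}}(-D_c)$. By \eqref{eq:one-letter} with $\nu=\alpha_{i_c}-\rho$, the $c$-th factor is $\pr_c^*L_\rho\otimes\pr_{c-1}^*L_{-\rho}$. The product is $\pr_r^*L_\rho$, which is trivial on $\bX$. Now use \eqref{eq:big-cell}.
\end{proof}

From now on we fix $\bl$, and $\ba$ is given by \eqref{eq:nu}. Given $\mu$, we put
\begin{equation}\label{eq:eta}
\eta=\nu_0-\mu,\qquad e=\hgt(\lambda+\eta),\qquad\text{so that}\qquad v_n=rn-N-\hgt(\lambda-\eta).
\end{equation}

\subsection{The affine braid group}

Let $\tW=W\ltimes\Lambda$ be the extended affine Weyl group of $G^\vee$, and let $\tau_\nu$ denote translation by $\nu$. Lengths are measured from the alcove at the origin in the dominant chamber. Thus $\ell(\tau_\nu)=2\hgt(\nu)$ for dominant $\nu$, and $\ell(\tau_\nu w)=\ell(\tau_\nu)-\ell(w)$ for $w\in W$ if $\nu$ is also regular. The affine simple reflection is $s_0$.

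The braid group $\tBr$ is generated by elements $\sigma_x$, $x\in\tW$, with $\sigma_{xy}=\sigma_x\sigma_y$ whenever lengths add. There is a homomorphism $\nu\mapsto\theta_\nu$ from $\Lambda$ to $\tBr$ with $\theta_\nu=\sigma_{\tau_\nu}$ for dominant $\nu$. In the Bernstein presentation \cite[Section 3.3]{Macdonald}, $\tBr$ is generated by $\Lambda$ and the braid group of $W$, subject to
\begin{equation}\label{eq:bernstein}
\sigma_i\theta_\nu=\theta_\nu\sigma_i\ \text{ if }\langle\nu,\alpha_i^\vee\rangle=0,\qquad
\theta_\nu=\sigma_i\theta_{\nu-\alpha_i}\sigma_i\ \text{ if }\langle\nu,\alpha_i^\vee\rangle=1 .
\end{equation}
For $x=\tau_\nu w$, set $b_x=\theta_\nu\,\sigma_{w^{-1}}^{-1}$. The next lemma is standard; for (b) see also \cite{Riche}.

\begin{lemma}\label{lem:braid}
\begin{itemize}
\item[(a)] If $s$ is a simple reflection of $\tW$, then $b_{xs}$ equals $b_x\sigma_s$ or $b_x\sigma_s^{-1}$. If $\ell(\pi)=0$, then $b_{x\pi}=b_x\sigma_\pi$.
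\item[(b)] The element $\sigma_0$ is conjugate in $\tBr$ to $\sigma_i$ for some $i\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
The length formula gives $b_x=\theta_{-\kappa}\,\sigma_{\tau_\kappa x}$ for all sufficiently dominant $\kappa$, and (a) follows. If $s_0s_i$ has order $3$ for some $i$, then (b) follows from the braid relation. Otherwise the Coxeter diagram is $\widetilde{A}_1$ or $\widetilde{C}_n$. As $G^\vee$ is adjoint, an element of length zero then exchanges its two ends.
\end{proof}

\subsection{Semi-infinite orbits}\label{sec:orbits}

Let $K$ be $\C((t))$ or a non-archimedean local field. Let $\sK$ be the kernel of $\uni^\vee_-(\oo)\to\uni_-^\vee(\oo/t)$. The Iwahori subgroup is
\[
I=\sK\,\tor^\vee(\oo)\,\uni^\vee(\oo)=\uni^\vee(\oo)\,\tor^\vee(\oo)\,\sK .
\]
Points of $\Fl=G^\vee(K)/I$ are called chambers. We represent $\tau_\nu$ by $t^{-\nu}$. Then $\Fl$ is the disjoint union of the orbits $S_x=\uni^\vee_-(K)xI/I$ for $x\in\tW$. We use the following facts, see \cite[Section 3]{MV} and \cite{PRS}.
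\begin{itemize}
\item[(S1)] Let $C\in S_x$ and let $s$ be a simple reflection. The chambers equal to $C$ or in position $s$ from it form a projective line. One of $S_x,S_{xs}$ contains exactly one of them, and the other contains the rest. Which is which depends only on $x$ and $s$, and not on $K$.
\item[(S2)] Over $\C$, the orbit $S_x$ is the attracting set of $xI$ for the cocharacter $-2\rho$ of $\tor^\vee$.
\item[(S3)] Over $\C$, the union $S_{\ge\eta}$ of all $S_{\tau_\nu w}$ with $\nu\ge\eta$ and $w\in W$ is open, and $S_{\tau_\eta w_0}$ is closed in it.
\end{itemize}
Here (S3) follows from the closure relations in the affine Grassmannian, since $w_0$ indexes the closed $\uni^\vee_-$-orbit in the finite flag variety.

\subsection{Labelled bimodules}

Let $R=\C[\ft]$, with linear functions in degree $1$, and let $R'$ be obtained by inverting the roots. The group $\tW$ acts on these rings through $W$. We identify $\ft$ with $\ft^\vee$ by a $W$-invariant form, so that $R^k=H^{2k}_{\tor^\vee}(\mathrm{pt})$.

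\begin{definition}
A \newword{labelled bimodule} is a graded $R$-bimodule $V$ with a graded decomposition $R'\otimes_RV=\bigoplus_{x\in\tW}V^x$ such that $vf=x(f)v$ for $v\in V^x$ and $f\in R$. Morphisms preserve the decomposition.
\end{definition}

We allow degrees in $\frac12\Z$. The bimodule $R$ has the single label $1$. For $y\in\tW$, let $Vy$ be $V$ with the right action $v*f=v\,y(f)$ and the labels $(Vy)^{xy}=V^x$. For a reflection $s\in\tW$, let $V\Theta_s=V\otimes_{R^s}R$, where $R^s$ is the ring of invariants. The map
\[
V\Theta_s\to V\oplus Vs,\qquad v\otimes f\mapsto(vf,\ v\,s(f))
\]
becomes an isomorphism over $R'$, and this defines the labels on $V\Theta_s$. We call its first component the counit. The counit is surjective, and its kernel is $Vs$ with degrees raised by $1$. The formula $v\otimes f\mapsto v\otimes y(f)$ gives an isomorphism
\begin{equation}\label{eq:conjugation}
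V\,y\,\Theta_s\,y^{-1}\cong V\,\Theta_{ysy^{-1}}
\end{equation}
that commutes with counits.

Writing $v^x$ for the component of $v$ in $V^x$, we define a functor to graded $R$-modules by
\begin{equation}\label{eq:N}
\sN_\eta(V)=\left\{v^{\tau_\eta w_0}\ \middle|\ v\in V,\quad v^{\tau_\nu w}=0\text{ for all }\nu\not\ge\eta\text{ and }w\in W\right\}.
\end{equation}

\section{Boxes and galleries}\label{sec:boxes}

\subsection{Inserting translations}

We insert a translation after each letter of $\beta$, and set
\[
g(\zeta)=B_{i_1}(\zeta_1)\,t^{-\lambda_1}\,B_{i_2}(\zeta_2)\,t^{-\lambda_2}\cdots B_{i_r}(\zeta_r)\,t^{-\lambda_r}.
\]
Since $B_i(\zeta)t^{-\nu}=t^{-s_i\nu}B_i(t^{-\langle\nu,\alpha_i^\vee\rangle}\zeta)$, we have $g(\zeta)=t^{-\nu_0}B_\beta(z)$ for $z_c=t^{-a_c}\zeta_c$. This computation follows the same recursion \eqref{eq:nu} as the one for line bundles. In the coordinates $\zeta$, the Iwahori factorization gives
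\begin{equation}\label{eq:thick}
\CL^+_{\ba,\mu}=\left\{\zeta\in\oo^r\ \middle|\ g(\zeta)I\in S_{\tau_\eta w_0}\right\}.
\end{equation}

As in \cite{CGGLSS,GKSS}, we slide triangular elements through braid matrices.

\begin{lemma}\label{lem:slide}
For $k\in\uni^\vee_-(K)$ and $\zeta\in K$, there are unique $k'\in\uni^\vee_-(K)$ and $\zeta'\in K$ with
\[
B_i(\zeta)k=k'B_i(\zeta').
\]
They are polynomial over $\Z$ in $(k,\zeta)$, and $\zeta'-\zeta$ depends only on $k$. If $k\in\sK$ and $\zeta\in\oo$, then $k'\in\sK$ and $\zeta'\in\oo$. For dominant $\nu$, we have $t^{-\nu}\sK t^{\nu}\subseteq\sK$.
\end{lemma}
\begin{proof}
Write $k=k''y_i(c)$, where $y_i$ is the $i$-th negative simple root subgroup and $k''$ is in the unipotent radical of the $i$-th opposite minimal parabolic. That radical is normalized by $B_i(\zeta)$, and $B_i(\zeta)y_i(c)=B_i(\zeta-c)$. So we take $k'=B_i(\zeta)k''B_i(\zeta)^{-1}$ and $\zeta'=\zeta-c$. Uniqueness holds because $B_i(\zeta')B_i(\zeta'')^{-1}\in\uni^\vee$. The last claim is checked on root subgroups.
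\end{proof}

Sliding $k$ from right to left through $g(\zeta)$, we obtain $\zeta\cdot k\in K^r$ with
\[
g(\zeta)k\in\uni^\vee_-(K)\,g(\zeta\cdot k).
\]
By uniqueness, this is a right action. It is by unitriangular polynomial maps, so it preserves $d\zeta_1\wedge\dots\wedge d\zeta_r$, and $\sK$ preserves $\oo^r$. We have $h(\zeta\cdot k)=h(\zeta)$ and $y(\zeta\cdot k)=y(\zeta)k$. In particular $y$ is a submersion, as required in the definition of $\varpi$.

\begin{proposition}\label{prop:thickening}
The action map $\CL_{\ba,\mu}\times\sK\to\CL^+_{\ba,\mu}$ is a bijection. Over a local field,
\[
\int_{\CL_{\ba,\mu}}|\varpi|=q^{N+\hgt(\lambda-\eta)}\int_{\CL^+_{\ba,\mu}}|d\zeta| .
\]
\end{proposition}
\begin{proof}
The inverse is $\zeta\mapsto(\zeta\cdot y(\zeta)^{-1},y(\zeta))$. The action preserves $d\zeta$ and $dy$, so all fibers of $y:\CL^+_{\ba,\mu}\to\sK$ have the same volume for $|d\zeta/dy|$. Also $\vol(\sK)=q^{-N}$. Finally, on the box we have $|\varpi|=q^{\sum a_c+\hgt(\mu)}|d\zeta/dy|$, and the exponent is $\hgt(\lambda-\eta)$.
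\end{proof}

\subsection{Galleries}

Let $\CG$ be the set of galleries
\[
I=C_0\xrightarrow{s_{i_1}}C_1'\xrightarrow{\tau_{\lambda_1}}C_1\xrightarrow{s_{i_2}}\cdots\xrightarrow{s_{i_r}}C_r'\xrightarrow{\tau_{\lambda_r}}C_r
\]
in $\Fl$, where an arrow denotes relative position. Let
\[
Y=Y_{\bl,\eta}=\{C_r\in S_{\tau_\eta w_0}\}\subseteq\CG .
\]
Over $\C$, the variety $\CG$ is an affine space of dimension $r+2\hgt(\lambda)$ and $Y$ is locally closed. Over a local field, both are finite sets.

\begin{proposition}\label{prop:galleries}
Let $n>2\hgt(\lambda)$. Membership in $\CL^+_{\ba,\mu}$ depends only on $\zeta\bmod t^n$. Over $\C$, the image $\CL^n_{\ba,\mu}$ is locally closed and
\[
\CL^n_{\ba,\mu}\times\A^{2\hgt(\lambda)}\cong Y\times\A^{r(n-1)} .
\]
Consequently, over $\C$ and over a local field respectively,
\begin{equation}\label{eq:box-Y}
\HH^k(\CL_{\ba,\mu})\cong H^{BM}_{2(d+e)-k}(Y)(-d-e),\qquad \int_{\CL_{\ba,\mu}}|\varpi|=q^{-d-e}\,\#Y .
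\end{equation}
\end{proposition}
\begin{proof}
For dominant $\nu$, we have $It^{-\nu}I=\sK t^{-\nu}I$. Choose $V_\nu\subseteq\sK$ mapping bijectively onto $It^{-\nu}I/I$. Over $\C$ we take the unipotent group
\begin{equation}\label{eq:V}
V_\nu=\prod_{\gamma}x_{-\gamma}\left(\C t+\dots+\C t^{\langle\nu,\gamma\rangle}\right),
\end{equation}
where $\gamma$ runs over the positive roots of $G^\vee$, in any order. Put $V=\prod_cV_{\lambda_c}$. To $(\zeta,v)\in\oo^r\times V$ we attach the gallery of partial products of
\begin{equation}\label{eq:product}
B_{i_1}(\zeta_1)\cdot v_1t^{-\lambda_1}\cdots B_{i_r}(\zeta_r)\cdot v_rt^{-\lambda_r}.
\end{equation}

Changing $\zeta_c$ by an element of $t^n\oo$ inserts an element of the $n$-th congruence subgroup. Moving it to the right end lowers its level by at most $2\hgt(\lambda)$, so it stays in $I$. Hence the gallery depends only on $\zeta\bmod t^n$ and $v$. Taking $v=1$ and using \eqref{eq:thick} proves the first claim, and shows that $\CL^n_{\ba,\mu}$ is locally closed.

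Once the earlier variables are fixed, $\zeta_c\bmod t$ parametrizes the choices of $C_c'$, and $v_c$ parametrizes those of $C_c$. Over $\C$, recording the gallery and the nonconstant terms of $\zeta$ therefore gives an isomorphism
\[
(\oo/t^n)^r\times V\cong\CG\times\A^{r(n-1)}.
\]
Over a local field, the uniform probability measure on $\oo^r\times V$ is sent to the uniform one on $\CG$.

Now slide all the $v_c$ in \eqref{eq:product} to the left end. By Lemma \ref{lem:slide}, the product becomes $k\,g(\widetilde\zeta)$ with $k\in\sK$. Here $\widetilde\zeta_c-\zeta_c$ is a polynomial over $\oo$ in $v$ and $\zeta_{c+1},\dots,\zeta_r$. So $(\zeta,v)\mapsto(\widetilde\zeta,v)$ is an automorphism that descends modulo $t^n$, and it preserves measure over a local field. Since $k$ preserves $S_{\tau_\eta w_0}$, this automorphism carries the preimage of $Y$ onto $\CL^+_{\ba,\mu}\times V$.

This gives the isomorphism, and the equality $\int_{\CL^+_{\ba,\mu}}|d\zeta|=q^{-r-2\hgt(\lambda)}\#Y$. The formulas \eqref{eq:box-Y} follow from \eqref{eq:eta} and Proposition \ref{prop:thickening}.
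\end{proof}

\subsection{Extremal weights}

\begin{proposition}\label{prop:extremal}
Suppose that $\lambda_{r_1}=\lambda$ is regular and that the other $\lambda_c$ vanish. For $\eta=v\lambda$ with $v\in W$, we have over $\C$
\[
Y\cong X^\vee\big(\beta^1\,\lift{v^{-1}w_0}\big)\times X^\vee\big(\lift{v}\,\beta^2\big)\times\A^{e}.
\]
\end{proposition}
\begin{proof}
The chambers up to $C'_{r_1}$ lie in the finite flag variety $G^\vee(\oo)/I$. The remaining ones lie over a single point of the affine Grassmannian. That point belongs to the orbits of $t^{-v\lambda}$ under both $G^\vee(\oo)$ and $\uni^\vee_-(K)$, and these meet in the orbit under $\uni^\vee_-(\oo)$. Since $\lambda$ is regular, the point determines $C'_{r_1}$ equivariantly. Hence $C'_{r_1}=n\dot vI$ for a unique $n\in\uni^\vee_-\cap\dot v\uni^\vee_-\dot v^{-1}$.

The galleries of type $\beta^1$ that end in this cell form $X^\vee(\beta^1\lift{v^{-1}w_0})$. After translating the rest of the gallery by $n^{-1}$, we may assume that it starts at $\dot vI$.

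By \eqref{eq:V}, we can write $\dot vV_\lambda\dot v^{-1}=N_1N_2$ with $N_1\subseteq\uni^\vee_-(K)$ and $N_2\subseteq\uni^\vee(K)$. Then $C_{r_1}=n_1n_2t^{-\eta}\dot vI$ for unique $n_i\in N_i$. Translating by $n_1^{-1}$ splits off the factor $N_1$, an affine space of dimension
\[
\sum_{\gamma>0,\ v\gamma>0}\langle\lambda,\gamma\rangle=\hgt(\lambda+v\lambda)=e .
\]
In the affine Grassmannian, the orbits of $t^{-\eta}$ under $\uni^\vee(K)$ and $\uni^\vee_-(K)$ meet only in $t^{-\eta}$. So the element $t^\eta n_2t^{-\eta}$ of $\uni^\vee(\C[t^{-1}])$ must be constant, and it then ranges over $\uni^\vee\cap\dot v\uni^\vee_-\dot v^{-1}$. After translation by $t^\eta$, what remains is a finite gallery of type $\beta^2$ from the Schubert cell of $v$ to $\dot w_0I$. These form $X^\vee(\lift{v}\beta^2)$.
\end{proof}

\section{The cohomology of gallery varieties}\label{sec:constructible}

In the word $s_{i_1}\tau_{\lambda_1}\cdots s_{i_r}\tau_{\lambda_r}$, replace each translation by a reduced expression. We get a word $(y_1,\dots,y_m)$ whose letters are simple reflections of $\tW$ or elements of length zero, and
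\begin{equation}\label{eq:word}
\sigma_{i_1}\theta_{\lambda_1}\cdots\sigma_{i_r}\theta_{\lambda_r}=\sigma_{y_1}\cdots\sigma_{y_m}\quad\text{in }\tBr .
\end{equation}
Let $E$ be the set of positions of the reflections, so that $|E|=r+2\hgt(\lambda)$.

Let $\CZ$ be the Bott--Samelson variety of this word over $\C$. It consists of the galleries of this type from $I$ that may repeat a chamber at positions in $E$. For $J\subseteq E$, let $\CZ_J$ be the smooth projective subvariety where a repetition occurs at every position in $J$. Then $\CG$ is the complement of the divisors $\CZ_{\{k\}}$.

Let $H_J$ be the labelled bimodule obtained from $R$ by applying, for $k=1,\dots,m$ in turn,
\begin{equation}\label{eq:recipe}
\Theta_{y_k}\ \text{ if }k\in E\setminus J,\qquad \text{nothing if }k\in J,\qquad y_k\ \text{ if }k\notin E .
\end{equation}
The projective bundle formula identifies $H_J$ with $H^*_{\tor^\vee}(\CZ_J)$, with degrees halved. The component with label $x$ is the restriction to the fixed galleries that end at $xI$. The counits are the restriction maps $H_J\to H_{J\cup\{k\}}$. With the usual signs they form a complex $H_\bullet$, with $H_J$ in cohomological degree $|J|$. By the description of the kernel of a counit,
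\begin{equation}\label{eq:H0}
H^0(H_\bullet)\text{ is free of rank one over }R,\text{ generated in degree }r+2\hgt(\lambda).
\end{equation}

\begin{proposition}\label{prop:constructible}
The groups $H^*_c(Y)$ have only even weights, and $\gr^W_{2k}H_c^{2k+l}(Y)$ is the degree $k$ part of $H^l(\sN_\eta(H_\bullet)\otimes_R\C)$. Over a local field,
\[
\#Y=\sum_{k,l}(-1)^l\,q^k\dim\gr^W_{2k}H_c^{2k+l}(Y_\C).
\]
\end{proposition}
\begin{proof}
The cocharacter $-2\rho$ acts nontrivially on each line in (S1) through a fixed chamber, so it has finitely many fixed points on $\CZ_J$. By (S2), the locus where the last chamber lies in $S_x$ is a union of Bia{\l}ynicki-Birula cells. Thus every locally closed union $A$ of such loci is paved by $\tor^\vee$-stable affine spaces.

It follows that $H^*_c(A)$ is even and pure, and that $H^*_{c,\tor^\vee}(A)$ is a free $R$-module that embeds in the equivariant cohomology of the fixed points. Moreover $H^*_{c,\tor^\vee}(A)\otimes_R\C=H^*_c(A)$, and the long exact sequences for open and closed subsets of this form break into short ones.

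Let $A_J$ and $Y_J$ be the loci defined by $S_{\ge\eta}$ and $S_{\tau_\eta w_0}$. By (S3), $H^*_{c,\tor^\vee}(A_J)$ is the submodule of $H_J$ of classes that vanish at all fixed points outside $A_J$, and it surjects onto $H^*_{c,\tor^\vee}(Y_J)$. Comparing with \eqref{eq:N}, we get
\[
H^*_{c,\tor^\vee}(Y_J)=\sN_\eta(H_J),
\]
compatibly with restriction maps.

The variety $Y$ is the complement of the $Y_{\{k\}}$ in $Y_\emptyset$. So there is a spectral sequence of mixed Hodge structures
\[
E_1^{l,i}=\bigoplus_{|J|=l}H^i_c(Y_J)\ \Longrightarrow\ H_c^{l+i}(Y).
\]
By purity it degenerates at $E_2$, which proves the first claim.

For the second, decompose $Y$ according to the orbits $S_x$ that contain the successive chambers of a gallery in $\CZ$. By (S1), each step has no choices, or the choices form a point, an affine line, or an affine line minus a point. Which case occurs does not depend on $K$. So the same polynomial in $q$ gives the number of points over a local field and the weight polynomial over $\C$.
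\end{proof}

\section{Logarithmic forms and the Grothendieck resolution}\label{sec:coherent}

\subsection{The braid group action}

Let $\tg=\{(\xi,g\borel)\mid\xi\in\mathrm{Ad}_g\fb\}\subseteq\fg\times\CB$ be the Grothendieck resolution. It is the zero scheme of the section of $T_\CB$ given by the action of $\fg$. We work in the bounded derived category of $\borel\times\Gm$-equivariant coherent sheaves on $\tg$, with its dg enhancement. The $\Gm$-action gives an \emph{internal} grading, in which linear functions on $\fg$ have degree $1$. A \emph{shift} always means a shift of this grading. Functors are written on the right.

The action map $\fg\otimes\CO_{O_i}\to T_{O_i}(-\log\Delta)$ is surjective. Indeed, $G$ is transitive on $\Delta$ and on its complement, and $\fb$ acts nontrivially on the normal line to $\Delta$ at the base point. Let $\Gamma_i\subseteq\tg\times_\fg\tg$ be the total space of the kernel. It is the closure of the set of triples $(\xi,F,F')$ with $F,F'$ in position $s_i$.

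\begin{theorem}[{\cite[Sections 1.3 and 1.6]{BR}}]\label{thm:BR}
The kernels $\CO_{\Gamma_i}$ are invertible under convolution. The assignment that sends $\sigma_i$ to $\CO_{\Gamma_i}$, and $\theta_\nu$ to $L_\nu$ on the diagonal, satisfies the relations of $\tBr$ up to shifts and isomorphisms of $G\times\Gm$-equivariant kernels.
\end{theorem}

By \eqref{eq:one-letter} and \eqref{eq:bernstein} with $\nu=\omega_i$, the inverse of $\CO_{\Gamma_i}$ is $\CO_{\Gamma_i}(-\Delta)$ up to a shift. Inverting all generators preserves the Bernstein presentation. We use the resulting action, defined up to shifts:
\begin{equation}\label{eq:action}
\sigma_i\ \text{ acts by the kernel }\CO_{\Gamma_i}(-\Delta),\qquad \theta_\nu\ \text{ acts by }-\otimes L_{-\nu}.
\end{equation}

The diagonal $\tg$ and $\Gamma_i$ are smooth divisors in $\tg\times_\CB O_i$. They meet in the principal divisor of $\alpha_i$, viewed as a function on $\tg$ through the usual map $\tg\to\ft$. Let $\Theta_i$ be convolution with the structure sheaf of their union. Restricting to each component gives exact triangles of kernels, up to shifts of the outer terms:
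\begin{equation}\label{eq:triangles}
\sigma_i\to\Theta_i\to\mathrm{id},\qquad \mathrm{id}\to\Theta_i\to\sigma_i^{-1}.
\end{equation}
The counit $\Theta_i\to\mathrm{id}$ has degree zero.

By Lemma \ref{lem:braid}(b), we can write $\sigma_0=b\sigma_ib^{-1}$. Fix an equivalence representing $b$, and put $\Theta_0=b\,\Theta_i\,b^{-1}$. Then \eqref{eq:triangles} holds for $i=0$ too. All of these functors are $\C[\fg]$-linear.

Let $\CO_\fb$ be the structure sheaf of $\fb\times\{\borel\}\subseteq\tg$. Using the kernels \eqref{eq:action} with no shifts, define
\[
\CK=\CO_\fb\cdot\sigma_{i_1}\theta_{\lambda_1}\cdots\sigma_{i_r}\theta_{\lambda_r}.
\]
For $J\subseteq E$, let $\Xi_J$ be obtained from $\CO_\fb$ by the recipe \eqref{eq:recipe}, where an element $y_k$ of length zero acts by $\sigma_{y_k}$. The counits make the $\Xi_J$ into a cube. By \eqref{eq:word} and \eqref{eq:triangles}, its total fiber is a shift of $\CK$. We shift the whole cube so that
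\begin{equation}\label{eq:cube}
\CK\cong\mathrm{Tot}(\Xi_\bullet).
\end{equation}

\subsection{Restriction to the opposite flag}

For an object $\CF$, let $\sG(\CF)=R\Gamma(\tg,\CF)$. Let $\sM(\CF)$ be the derived restriction of $\CF$ to the fiber $\fb_-\times\{w_0\borel\}$. There is an evaluation map $\sG(\CF)\to\sM(\CF)$. We regard $\sM(\CF)$ as a complex of graded $\tor$-equivariant $R$-modules through the projection $\fb_-\to\ft$.

\begin{lemma}\label{lem:koszul}
Let $\gamma=\sigma_{j_1}\cdots\sigma_{j_l}$ be any positive word for $W$. Let $\CF$ be obtained from $\CO_\fb$ by convolving in turn with $\CO_{\Gamma_{j_c}}\otimes P_c$, where $P_c$ is an equivariant line bundle on $O_{j_c}$. Let $P$ be the product of the $P_c$ on $\bX(\gamma)$. Then
\[
\sM(\CF)\cong R\Gamma\left(\bX(\gamma),\ \big[\cdots\to R\otimes\Omega^1(\log D)\to R\otimes\CO\big]\otimes P\right).
\]
The differential is contraction with the vector fields from $\ft$. The term $\Omega^p(\log D)$ has cohomological degree $-p$ and internal degree $p$.
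\end{lemma}
\begin{proof}
For a smooth $\borel$-variety $A$ with an invariant normal crossings divisor, let $\mathrm{Fix}(A)\to\fb\times A$ be the derived zero locus of the action section of the logarithmic tangent bundle. Its structure sheaf is a Koszul complex. We have
\[
\mathrm{Fix}(\CB)=\fb\times^L_\fg\tg,\qquad \mathrm{Fix}(O_i)=\fb\times^L_\fg\Gamma_i .
\]

The variety $Z(\gamma\sigma_i)$ is $Z(\gamma)\times_\CB O_i$, and its logarithmic tangent bundle is the fiber product of those of the factors over $T_\CB$. Both fiber products are Tor-independent, because $O_i\to\CB$ is smooth and $T_{O_i}(-\log\Delta)\to\pr_1^*T_\CB$ is surjective. Derived fiber products commute with each other, so
\[
\mathrm{Fix}(Z(\gamma\sigma_i))=\mathrm{Fix}(Z(\gamma))\times^L_{\tg}\Gamma_i .
\]
By induction and base change, $\CF$ is the direct image of $P$ under $\mathrm{Fix}(Z(\gamma))\to\tg$.

The map $\tg\to\CB$ is flat, so $\sM$ is base change along $\{w_0\borel\}\to\CB$. By \eqref{eq:big-cell}, the complex $\sM(\CF)$ is therefore computed by the Koszul complex on $\fb\times\bX(\gamma)$ of the action section of
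\[
T_{Z(\gamma)}(-\log D)|_{\bX(\gamma)}=(\mathfrak{u}\otimes\CO)\oplus T_{\bX(\gamma)}(-\log D),
\]
twisted by $P$. At a point $\xi'+\xi''$ of $\mathfrak{u}\oplus\ft$, the two components of this section are $\xi'$ and the vector field of $\xi''$. The first component cuts out $\ft\subseteq\fb$ regularly, and the lemma follows.
\end{proof}

For $\CK$ we have $P=L_{\bl}^{-1}(-D)$. The Koszul differential vanishes at $0\in\ft$, so
\begin{equation}\label{eq:forms}
H^l\left(\sM(\CK)\otimes^L_R\C\right)\text{ in internal degree }p\ =\ H^{l+p}\left(\bX,\Omega^p(\log D)(-D)\otimes L_{\bl}^{-1}\right).
\end{equation}

Put $\CW_x=\CO_\fb\cdot b_x$ for $x\in\tW$. We call an object \newword{good} if it is an iterated extension of shifts of the $\CW_x$, and the ideal of $\fb$ in $\C[\fg]$ acts on it by zero.

\begin{lemma}\label{lem:good}
\begin{itemize}
\item[(a)] Every $\Xi_J$ is good.
\item[(b)] Let $\CF$ be good. Then $\sG(\CF)$ and $\sM(\CF)$ are concentrated in cohomological degree zero. They are free modules with homogeneous bases over $\C[\fb]$ and $\C[\fb\cap\fb_-]=R$, respectively. The evaluation map is surjective.
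\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:braid}(a), one of the triangles \eqref{eq:triangles} presents $\CW_x\Theta_i$ as an extension of shifts of $\CW_x$ and $\CW_{xs_i}$. Elements of length zero permute the $\CW_x$ up to shifts. The condition on the ideal is preserved by $\C[\fg]$-linear functors. This proves (a).

For (b), let $x=\tau_\nu w$. Up to a shift, $\CW_x$ is obtained from $\C_\nu\otimes\CO_\fb$ by convolving with the kernels $\CO_{\Gamma_i}$ along a reduced word for $w$. The divisor $\Gamma_i$ has degree one on the fibers of the $\PP^1$-bundle $\tg\times_\CB O_i\to\tg$. So the direct image of $\CO_{\Gamma_i}$ is $\CO_{\tg}$, and these convolutions do not change $\sG$. Hence $\sG(\CW_x)=\C_\nu\otimes\C[\fb]$.

The brick manifold of the reduced word is a point if $w=w_0$, and is empty otherwise. By Lemma \ref{lem:koszul}, $\sM(\CW_x)$ is $\C_\nu\otimes R$ or zero accordingly, and evaluation sends $1$ to $1$.

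Concentration in degree zero and surjectivity pass to extensions. For good $\CF$, the condition on the ideal makes $\sG(\CF)$ and $\sM(\CF)$ modules over $\C[\fb]$ and $R$. They are filtered by free modules with homogeneous generators, so they are free.
\end{proof}

\subsection{Restriction to a regular slice}

Let $\xi_0\in\fb$ be a sum of simple root vectors, one for each simple root. The slice $\Sigma=\xi_0+\ft$ consists of regular elements. Over the regular locus we have $\tg^{\reg}=\fg^{\reg}\times_{\ft/W}\ft$. So the preimage of $\Sigma$ in $\tg$ is
\[
\widetilde\Sigma=\operatorname{Spec}\left(R\otimes_{R^W}R\right).
\]
To an element of internal degree $p$ and $\tor$-weight $\nu$ we give the \emph{twisted degree} $p+\hgt(\nu)$. The ideal of $\Sigma$ is homogeneous for the twisted grading, which restricts to the usual grading on $R\otimes_{R^W}R$.

Consider objects $\CF$ whose restriction to $\tg^{\reg}$ is a sheaf. Let $\sV(\CF)$ be the ordinary restriction of that sheaf to $\widetilde\Sigma$. It is an $R$-bimodule with the twisted grading. The map $\tg^{\reg}\to\fg^{\reg}$ is finite, so good objects are of this kind, and for them
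\[
\sV(\CF)=\sG(\CF)\otimes_{\C[\fb]}\C[\Sigma].
\]

For $\xi\in\ft^{\reg}$, there is a unique $u_\xi\in\uni$ with $\mathrm{Ad}(u_\xi)\xi=\xi_0+\xi$. Acting by $u_\xi^{-1}$ identifies $R'\otimes_R\sV(\CF)$ with the sum over $w\in W$ of the restrictions of $\CF$ to $\ft^{\reg}\times\{w\borel\}$. The torus $\tor$ acts on each summand. We give the weight $\nu$ part of the $w$-th summand the label $\tau_\nu w$. This makes $\sV(\CF)$ a labelled bimodule.

\begin{lemma}\label{lem:V}
There is an isomorphism of complexes of labelled bimodules $\sV(\Xi_\bullet)\to H_\bullet$ that raises degrees by $\hgt(\lambda)$.
\end{lemma}
\begin{proof}
Let $i\ne0$. Over $\fg^{\reg}$, the variety $\Gamma_i$ is the graph of $s_i$. Its union with the diagonal is $\tg^{\reg}\times_{\ft/s_i}\ft$, because this scheme is flat over $\tg^{\reg}$ and generically reduced, hence reduced. So our functors are exact over the regular locus, and there are natural isomorphisms
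\[
\sV(\CF\Theta_i)\cong\sV(\CF)\Theta_{s_i},\qquad \sV(\CF\sigma_i)\cong\sV(\CF)s_i\ \text{ with degrees raised by }1 .
\]
The first one commutes with counits.

The ring $R\otimes_{R^W}R$ is connected graded, with cone point $(\xi_0,\borel)$. So $L_{-\nu}|_{\widetilde\Sigma}$ is free, with a generator of twisted degree $\hgt(\nu)$. The fiber of $L_{-\nu}$ at $w\borel$ has weight $w\nu$, and $\tau_{w\nu}w=w\tau_\nu$. Hence, naturally in $\CF$,
\[
\sV(\CF\theta_\nu)\cong\sV(\CF)\tau_\nu\ \text{ with degrees raised by }\hgt(\nu).
\]

It follows that $\sV$ takes the action of any $b\in\tBr$ to that of its image in $\tW$, up to a shift that does not depend on $\CF$. By \eqref{eq:conjugation}, we get $\sV(\CF\Theta_0)\cong\sV(\CF)\Theta_{s_0}$, naturally, with no shift, and compatibly with counits. Since $\sV(\CO_\fb)=R$, we obtain an isomorphism $\sV(\Xi_\bullet)\to H_\bullet$ that is homogeneous of some degree.

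It remains to find this degree. Over $\fb^{\reg}$, the direct image of $\CK$ is a line bundle. By \eqref{eq:cube}, the complex of vector bundles $\sG(\Xi_\bullet)$ is a right resolution of it there. Restricting to $\Sigma$ gives $H^0(\sV(\Xi_\bullet))=\sV(\CK)$. By the formulas above, this module is generated in degree $r+\hgt(\lambda)$. Now compare with \eqref{eq:H0}.
\end{proof}

The next lemma is where the order on semi-infinite orbits appears on the coherent side.

\begin{lemma}\label{lem:M-is-N}
For good $\CF$, there is a natural isomorphism $\sM(\CF)_\eta\cong\sN_\eta(\sV(\CF))$ that preserves twisted degrees.
\end{lemma}
\begin{proof}
Write $V=\sV(\CF)$. The module $\sM(\CF)_\eta$ is free, and its localization over $R'$ is $V^{\tau_\eta w_0}$. So both modules are submodules of $V^{\tau_\eta w_0}$, and we show that they coincide.

Choose a homogeneous $\C[\fb]$-basis $\{f_j\}$ of $\sG(\CF)$, with $\tor$-weights $\kappa_j$. All weights of $\C[\fb]$ are $\le0$, and $\uni$ raises weights. Hence for $u\in\uni$, the element $uf_j-f_j$ lies in the submodule generated by the $f_l$ with $\kappa_l>\kappa_j$.

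Let $\bar f_j$ be the restriction of $f_j$ to $\ft$. These elements form an $R'$-basis of $R'\otimes_RV$, and $\bar f_j$ has only labels in $\tau_{\kappa_j}W$. The restrictions $f_j'$ of the $f_j$ to $\Sigma$ form an $R$-basis of $V$. By the previous paragraph,
\[
f_j'\in\bar f_j+\sum_{\kappa_l>\kappa_j}R'\,\bar f_l .
\]

By this triangularity, an element $v=\sum c_jf_j'$ satisfies the vanishing condition in \eqref{eq:N} if and only if $c_j=0$ whenever $\kappa_j\not\ge\eta$. In that case, the part of $v$ with labels in $\tau_\eta W$ is $\sum_{\kappa_j=\eta}c_j\bar f_j$.

So $\sN_\eta(V)$ is spanned over $R$ by the evaluations of the $f_j$ with $\kappa_j=\eta$. By Lemma \ref{lem:good}(b), the evaluations of all the $f_j$ span $\sM(\CF)$ over $R$. Taking the weight $\eta$ part finishes the proof.
\end{proof}

\subsection{Comparison}

\begin{theorem}\label{thm:galleries}
For every sequence $\bl$ of dominant weights and every $\eta$ congruent to $\lambda$ modulo the root lattice, with $e=\hgt(\lambda+\eta)$,
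\[
\gr^W_{2(p+e)}H_c^{p+j+2e}\left(Y_{\bl,\eta}\right)\ \cong\ H^j\left(\bX,\ \Omega^p(\log D)(-D)\otimes L_{\bl}^{-1}\right)_\eta .
\]
\end{theorem}
\begin{proof}
By \eqref{eq:cube} and Lemma \ref{lem:good}, the object $\sM(\CK)_\eta$ is represented by the complex of free $R$-modules $\sM(\Xi_\bullet)_\eta$. By Lemmas \ref{lem:M-is-N} and \ref{lem:V}, this complex is isomorphic to $\sN_\eta(H_\bullet)$. An element of internal degree $p$ has twisted degree $p+\hgt(\eta)$, so it is sent to an element of degree $p+e$. Tensor with $\C$ over $R$, and take cohomology in degree $l=j-p$. By \eqref{eq:forms} we get the right hand side, and by Proposition \ref{prop:constructible} we get the left hand side.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Homology of boxes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\bl$ as in Lemma \ref{lem:line-bundles}(a). By \eqref{eq:box-Y}, the left hand side of \eqref{eq:main} is dual to
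\[
\gr^W_{2(d-p+e)}H_c^{(d-p)+(d-j)+2e}(Y).
\]
By Theorem \ref{thm:galleries}, this group is $H^{d-j}(\bX,\Omega^{d-p}(\log D)(-D)\otimes L_{\bl}^{-1})_\eta$. Serre duality now gives
\begin{equation}\label{eq:final}
\gr^W_{2p}\HH^{p+j}(\CL_{\ba,\mu})\cong H^j\left(\bX,\Omega^p(\log D)\otimes L_{\bl}\right)_{-\eta}.
\end{equation}
Since $\mu=\nu_0-\eta$, Lemma \ref{lem:line-bundles}(b) turns this into \eqref{eq:main}. Odd weights vanish by Proposition \ref{prop:constructible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:splicing}]
Take $\bl$ and $\eta$ as in Proposition \ref{prop:extremal}. Then $Y$ is empty or smooth of dimension $d+e$. So \eqref{eq:box-Y} and Poincar\'e duality give $\HH^k(\CL_{\ba,\mu})\cong H^k(Y)$. Now apply \eqref{eq:final} and Propositions \ref{prop:galleries} and \ref{prop:extremal}.
\end{proof}

The cluster structure is used only in the following lemma.

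\begin{lemma}\label{lem:symmetry}
For every $\tor$-equivariant line bundle $L$ on $\bX$ and all $j$ and $\mu$, the dimension of $H^j(\bX,\Omega^p(\log D)\otimes L)_\mu$ is invariant under $p\mapsto d-p$.
\end{lemma}
\begin{proof}
The ring $\C[X(\beta)]$ is a cluster algebra whose extended exchange matrix has full rank \cite{CGGLSS,GLSB}. Let $\omega$ be its two-form from \cite{GSV}. In each cluster, $\omega$ is a constant combination of the forms $d\log x_i\wedge d\log x_l$.

The ring is factorial by \eqref{eq:big-cell}, and distinct mutable cluster variables are distinct primes. So the generic point of $\{x_i=0\}$ lies in the torus of the seed mutated at $i$. Hence $\omega$ is regular on $X(\beta)$. It has logarithmic poles at the generic points of $D$, so it is a section of $\Omega^2(\log D)$.

Let $k$ be the dimension of the kernel of $\omega$ on a cluster torus. By full rank, the forms $d\log x_i$ with $x_i$ frozen span the dual of this kernel. Choose frozen variables $x_1,\dots,x_k$ that give a basis of it. Let $\epsilon_1,\dots,\epsilon_k$ be the standard basis of $\CO^k$, and put $\mathcal{E}=\Omega^1(\log D)\oplus\CO^k$. Then
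\[
\omega+\sum_{i=1}^k d\log x_i\wedge\epsilon_i
\]
is a generically nondegenerate section of $\bigwedge^2\mathcal{E}$. It is $\tor$-invariant, because global logarithmic forms inject into $H^*(X(\beta))$. Its Pfaffian is a nonzero section of $\det\mathcal{E}$, which is trivial by Lemma \ref{lem:line-bundles}(c). So the section is nondegenerate everywhere.

Therefore $\bigwedge^p\mathcal{E}\cong\bigwedge^{d+k-p}\mathcal{E}$ equivariantly. This says that
\[
(1+s)^k\sum_ps^p\dim H^j(\bX,\Omega^p(\log D)\otimes L)_\mu
\]
is invariant under $s^p\mapsto s^{d+k-p}$. Dividing by $(1+s)^k$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:main}, we have $\HH^k=0$ for $k<0$ and $\HH^0\cong H^0(\bX,\CO(D_\ba))_\mu$. This is (a).

The symmetry in (b) is Lemma \ref{lem:symmetry}. The weights on $H^i_c$ of any variety are at most $i$, so the weights on $\HH^k$ are at least $k$. Hence $h^{p,j}=0$ for $j>p$, and by symmetry also for $j>d-p$.

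For (c), take $\lambda_c=m_c(\ba)\omega_{i_c}$. When all $m_c(\ba)$ are positive, $L_{\bl}$ is ample \cite{LT}. So the groups with $j>0$ in \eqref{eq:main} vanish for large multiples of $\ba$, by Serre's theorem.
\end{proof}

\subsection{Integrals}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
By \eqref{eq:box-Y} and Proposition \ref{prop:constructible}, the volume of the box is
\[
q^{-d-e}\,\#Y=\sum_{p,j}(-1)^{p+j}q^{-p}h^{p,j}.
\]
By Theorem \ref{thm:main}, this is the first claim. Summing over $\mu$ gives ordinary Euler characteristics, which are polynomial in $\ba$ by Riemann--Roch.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:whittaker}]
Put $s=-q^{-1}$, and let $\mathbf{1}_a$ be the indicator function of $t^{-a}\oo$. The average of $\psi(ut^az)$ over $u\in\oo^\times$ is $1$ if $|z|\le q^a$, is $-1/(q-1)$ if $|z|=q^{a+1}$, and is $0$ otherwise. So it equals $(\mathbf{1}_a(z)+s\mathbf{1}_{a+1}(z))/(1+s)$.

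Write $\bigwedge_s=\sum_ps^p\bigwedge^p$. By Theorem \ref{thm:volume}, the integral is the Euler characteristic of the class
\[
\textstyle\bigwedge_s\Omega^1(\log D)\cdot\CO(D_\ba)\cdot\displaystyle\prod_{c=1}^r\frac{1+s\,\CO(D_c)}{1+s}.
\]
By Lemma \ref{lem:line-bundles}(c), we have $\Omega^{d-p}(\log D)\cong\bigwedge^pT_{\bX}(-\log D)$. So by Lemma \ref{lem:symmetry}, we may replace $\Omega^1(\log D)$ by $T_{\bX}(-\log D)$ without changing the Euler characteristic. In $K$-theory,
\[
T_{\bX}=T_{\bX}(-\log D)+\sum_c\big(\CO(D_c)-\CO\big).
\]
Hence the resulting class is $\bigwedge_sT_{\bX}\cdot\CO(D_\ba)$.
\end{proof}

\end{document}
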